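# ON THE SHARP CUTOFF IN THE SPECTRAL ACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalue counting function of a Dirac operator has the Chamseddine–Connes development in the Cesàro sense, but on spheres only the volume term survives in the ordinary sense. We prove that on every closed spin four-manifold, for almost every conformal factor of class $C^{2,\alpha}$ with $1/4<\alpha<1/2$, the development holds without averaging through the Einstein–Hilbert and Higgs mass terms. The remaining constant term cannot be reached on any manifold. The curvature term also appears, almost surely, in Weyl's law for the Laplace–Beltrami operator on every closed manifold of dimension at least four.

## 1. Introduction

Chamseddine and Connes [5] proposed to derive gravity and the bosonic sector of the Standard Model from the functional $\operatorname{Tr}\phi(D^2/\Lambda^2)$. When $\phi$ is the characteristic function of $[0,1]$, as in [4], this is the number $N(\Lambda)$ of eigenvalues of $D$ in $[-\Lambda,\Lambda]$. Let $D=D_g+\Phi$ be a twisted Dirac operator on a closed four-manifold, acting on a bundle of rank $\operatorname{rk}$, with a Higgs field $\Phi$ that anticommutes with Clifford multiplication. The heat coefficients predict

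$$
N(\Lambda)\approx \frac{\operatorname{rk}\,\operatorname{vol}_g M}{32\pi^2}\,\Lambda^4-\frac{\Lambda^2}{16\pi^2}\int_M\Bigl(\frac{\operatorname{rk}}{12}R_g+\operatorname{tr}\Phi^2\Bigr)dv_g+\text{const}. \tag{1.1}
$$

Estrada, Gracia-Bondía and Várilly [10] established (1.1) in the Cesàro sense. They warned that in the ordinary sense only its first term can be trusted. Indeed, on the round sphere $N$ has jumps of order $\Lambda^3$, which swamp the Einstein–Hilbert term. Our question is whether the averaging is still needed for a typical geometry.

In dimension $n$, the remainder in Weyl's law is $O(\lambda^{n-1})$ [14]. It is $o(\lambda^{n-1})$ when closed geodesics have measure zero [9], and gains a logarithm in negative curvature [2]. For typical metrics of finite smoothness, the best published bound known to us is that of Canzani and Galkowski [3], who gain a power of $\log\lambda$. Gains of a power of $\lambda$ occur for special integrable examples, such as products of spheres [18]. Irrational flat tori of dimension at least five have remainder $o(\lambda^{n-2})$ [12], but no curvature term. To see that term one must gain more than a full power of $\lambda$, which means controlling the wave group for times longer than $\lambda$. We know of no earlier four-dimensional example in which a nonzero curvature term has been seen.

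We prove that **in every smooth conformal class, almost every metric of class $C^{2,\alpha}$, $1/4<\alpha<1/2$, satisfies (1.1) with an error $O(\Lambda^{2-\delta})$, $\delta>0$.** The analogous result holds for Laplace–Beltrami operators in all dimensions $n\ge4$. It determines the true order of the Weyl remainder, which is known not to be $o(\lambda^{n-2})$ when the total scalar curvature is nonzero [20]. In four dimensions no further term can be added, since $N$ has jumps. The finite smoothness is a real limitation: we do not prove the statement for $C^\infty$ metrics.

Here is the idea. Put $h=1/\Lambda$. A random perturbation of class $C^k$ gives a tube of rays of width $r$ a phase of size $r^{k+1/2}/h$. There are $r^{-2(n-1)}$ tubes, so one hopes to gain $r^{n-1}$ by square root cancellation. For $n=4$ one can arrange $r^3\ll h\ll r^{k+1/2}$ if $k<5/2$. The difficulty is that a wave revisits the same random variables many times, long after ray optics has failed. We follow it only for one short interval. For the rest of its history we use only that the times it spends in different places are nonnegative and have a bounded sum.

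Random phases along short trajectories were used by Ingremeau and Vogel [17] to bound eigenfunctions of $h$-dependent perturbations; see also [21] for spectral statistics at logarithmic times. Our short-time analysis follows Ivrii's treatment of irregular coefficients [19]. Lemma 4.1 is in the spirit of Anderson's Weyl calculus [1], and Lemma 4.2 adapts the Córdoba–Fefferman orthogonality argument [7]. The resolvent bound in Section 5 is the one behind spectral averaging [6].

Section 2 states the theorem and reduces it to a family of operators that is affine in the random variables. Section 3 treats short times. Section 4 contains the probabilistic inequality, and Section 5 applies it to long times. The counting function is assembled in Section 6.

## 2. Random conformal factors

Let $(M,g_0)$ be a smooth closed Riemannian manifold of dimension $n\ge4$, and let $V>0$ be a function on $M$. We treat two operators together, distinguished by their order $m$.

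- **$m=1$.** Here $M$ is spin, $g=V^2g_0$, and $D=D_g+\Phi$. The spinors may be twisted by a Hermitian bundle with a smooth unitary connection, and $\Phi$ is any smooth selfadjoint endomorphism. $N(\lambda)$ counts the eigenvalues of $|D|$ up to $\lambda$.
- **$m=2$.** Here $g=Vg_0$, and $N(\lambda)$ counts the eigenvalues of the positive Laplace–Beltrami operator $\Delta_g$ up to $\lambda^2$.

For smooth $V$ and $l<n$, let $a_l$ be the coefficient of $t^{(l-n)/2}$ in the heat trace of $D^2$ or $\Delta_g$, divided by $\Gamma(1+(n-l)/2)$. It vanishes for odd $l$. It is the integral of a local expression in derivatives of $V$ of order at most $l$ [11], so it remains defined for $V\in C^l$. The Cesàro development [10], in parametric form, says that for $\chi\in C_c^\infty(0,\infty)$

$$
\int\chi(x)N(\Lambda x)\,dx=\sum_{l<n}a_l\Lambda^{n-l}\int\chi(x)x^{n-l}dx+O(1). \tag{2.1}
$$

This holds for all smooth operators of Laplace type, uniformly over compact families.

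For each $r=2^{-i}$, $i\ge2$, choose a maximal $r$-separated set in $M$. Choose a partition of unity $W_{r,j}\ge0$ subordinate to the balls of radius $2r$ about its points, with $|\partial^\alpha W_{r,j}|\le C_\alpha r^{-|\alpha|}$. With independent standard Gaussians $\omega_{r,j}$, put

$$
u=\sum_r u_r,\qquad u_r=\frac{r^k}{|\log r|^2}\sum_j\omega_{r,j}W_{r,j}.
$$

Almost surely $|\omega_{r,j}|\le\Omega|\log r|^{1/2}$ for some $\Omega$ and all $r,j$. Thus $u\in C^k$, which denotes a Hölder space when $k$ is not an integer.

**Theorem 2.1.** *Suppose that*

$$
0<\beta<\frac1{k+1/2},\qquad 2<\nu<\min\{k,\;1+(n-1)\beta,\;2k(1-\beta)-1\}, \tag{2.2}
$$

*and, if $m=2$, that $\nu<2+\beta(k-2)$. Let $V_0\in C^k(M)$ be real, and put $V=V_0+u$. Then, almost surely on the event $\min V>0$,*

$$
N(\lambda)=\sum_{l<\nu}a_l\lambda^{n-l}+O(\lambda^{n-\nu})\qquad\text{as }\lambda\to\infty .
$$

If $9/4<k<n-3/2$, the conditions can be met by taking $\beta$ just above $1/(n-1)$. For $n=4$ and $k=7/3$ one may take $\beta=0.348$ and $\nu=2.04$.

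**Corollary 2.2.** *Let $n=4$ and $9/4<k<5/2$. There is $\delta>0$ such that, almost surely on the event $\min V>0$, the following holds. For $m=1$, with $\Phi$ anticommuting with Clifford multiplication, (1.1) holds with error $O(\Lambda^{2-\delta})$. For $m=2$,*

$$
N(\lambda)=\frac{\operatorname{vol}_gM}{32\pi^2}\lambda^4+\frac{\lambda^2}{96\pi^2}\int_MR_g\,dv_g+O(\lambda^{2-\delta}).
$$

*When $k=7/3$ one may take $\delta=1/25$.*

Since $V_0$ is arbitrary, the exceptional conformal factors form a shy set in the sense of [16]. In particular, the good metrics are dense among all $C^2$ metrics. For Dirac operators, taking $k\approx\sqrt n$ gives any prescribed number of terms once $n$ is large.

We now prepare the proof. By conformal covariance [13], the eigenvalue equation becomes $Q\varphi=\lambda^mV\varphi$ on $L^2(M,g_0)$, where

$$
Q=D_0+V\Phi\quad(m=1),\qquad Q=\Delta_0+Y,\quad Y=-V^{-\frac{n-2}4}\Delta_0V^{\frac{n-2}4}\quad(m=2).
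$$

For $m=1$ we have replaced $D_0$ and $\Phi$ by $D_0\oplus(-D_0)$ and $\Phi\oplus(-\Phi)$, so that only positive $\lambda$ need be counted. For $m=2$ we set $\Phi=0$.

Write $\lambda^m=\mu h^{-m}$, with $h$ a small dyadic number and $1/2\le\mu\le5$. List the eigenvalues $E_i$ of $h^mQ-\mu V$ in increasing order. For $m=2$ start at $i=1$. For $m=1$ use $i\in\mathbb Z$, continuously in the potential, so that the positive eigenvalues of $hD_0$ are those with $i\ge1$. Then $\partial_\mu E_i\le-\min V$, and $E_i\le-c<0$ for $i\le0$. For large $\lambda$,

$$
N(\lambda)=\#\{i\ge1:E_i\le0\}+\text{const}. \tag{2.3}
$$

Fix $\Omega$, and work on the event $\mathcal E$ that $V\ge1/\Omega$ and $|\omega_{r,j}|\le\Omega|\log r|^{1/2}$ for all $r,j$. These events exhaust $\{\min V>0\}$ up to a null set. Let $V^s$ be the sum of $\sum_{r\ge s}u_r$ and a mollification of $V_0$ at scale $s$, by a kernel with vanishing moments. Then

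$$
|\partial^\alpha V^s|\le C_\alpha(1+s^{k-|\alpha|}),\qquad \|V-V^s\|_{C^l}\le Cs^{k-l}\quad(l<k). \tag{2.4}
$$

Let $\varepsilon>0$ be small in terms of $n,k,\beta,\nu$. We write $A\prec B$ for $|A|\le C'h^{-C\varepsilon}B$, where $C$ depends only on $n$ and $k$. Since the inequalities on $\nu$ are strict, a remainder $\prec h^{\nu-n}$ will suffice. From now on $r$ is a dyadic number comparable to $h^\beta$, and

$$
s_1=h^{1-6\varepsilon},\quad s_*=h^{1-\varepsilon}/r,\quad t_0=h^{1-2\varepsilon},\quad \ell=h^{2\varepsilon},\quad T_1=h^{1-\nu}.
$$

Note that $s_1<s_*<r$, because $\beta<2/5$.

Let $P$ be the operator $h^mQ-\mu V$ with $V$ replaced by $V^{s_1}$, except that $Y$ is computed from $V^{2r}$. Define $P_*$ likewise with $V^{s_*}$. By (2.4) and the conditions on $\nu$,

$$
\|P-(h^mQ-\mu V)\|\le Ch^\nu,\qquad \|P-P_*\|\le Cs_*^k\le ChT_1^{-1/2}. \tag{2.5}
$$

Write $\omega_j=\omega_{r,j}$ and $W_j=W_{r,j}$. Both operators are affine in these variables:

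$$
P(\omega)=P(0)-\sigma\sum_j\omega_jW_jG,\qquad \sigma=\frac{r^k}{|\log r|^2},\qquad G=\mu-h\Phi\ge\tfrac14 . \tag{2.6}
$$

The difference $P-P_*$ does not depend on $\omega$. We put $U(t)=e^{-itP/h}$ and $U_*(t)=e^{-itP_*/h}$.

## 3. Spectral densities for short times

This section is deterministic. Say that an operator $P$ of the above form is *of class $s$* if its weight $V$ is bounded below and bounded in $C^2$, with $|\partial^\alpha V|\le C_\alpha s^{2-|\alpha|}$ for $|\alpha|\ge2$, and $|\partial^\alpha Y|\le C_\alpha s^{-|\alpha|}$. Thus our $P$ and $P_*$ are of classes $s_1$ and $s_*$.

Let $\mathbf p$ be the principal symbol and $c_0=\frac12\min\mu V$. The only eigenvalue of $\mathbf p$ that can lie in $(-c_0,c_0)$ is

$$
p=|\xi|^m-\mu V(x),
$$

and there $|\partial_\xi p|\ge c$. Fix $\chi\in C_c^\infty(-c_0,c_0)$, with $0\le\chi\le1$ and $\chi=1$ near $0$. We shall use freely that $P$ has $O(h^{-n}(1+E)^n)$ eigenvalues in $[-E,E]$.

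For $a\le b\le1$ with $ab\ge ch^{1-\varepsilon}$, let $S(a,b)$ denote the symbols supported in a fixed compact set with

$$
|\partial_x^\alpha\partial_\xi^{\alpha'}\varphi|\le C_{\alpha\alpha'}\,a^{-|\alpha|}b^{-|\alpha'|}.
$$

The usual semiclassical calculus applies [15, vol. III, §18.5]. The operators $\operatorname{Op}\varphi$ are bounded on $L^2$, their compositions have expansions in powers of $h/(ab)$, and symbols with separated supports have product $O(h^\infty)$.

**Lemma 3.1.** *Let $P$ be of class $s\ge h^{1-\varepsilon}$, and let $\phi\in C_c^\infty(-c_0,c_0)$.*

*(a) For fixed $\phi$, one has $\phi(P)\in\operatorname{Op}\phi(\mathbf p)+h\operatorname{Op}S(s,1)$, modulo $O(h^\infty)$.*

*(b) For every $N$,*

$$
\operatorname{tr}\phi(P)(x,x)=\sum_{l<N}h^{l-n}\!\int\phi(E)\gamma_l(x,E)\,dE+O\bigl(h^{-n}(h/s)^N\|\phi\|_{C^{2N+C}}\bigr). \tag{3.1}
$$

*Here $\gamma_l$ is a polynomial of weight at most $l$ in the derivatives of $V$ and in $Y$ and its derivatives, where $\partial^\alpha V$ has weight $|\alpha|$ and $\partial^\alpha Y$ has weight $|\alpha|+2$. Its coefficients are smooth functions of $x$, $\mu$, $V(x)$ and $E$.*

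*Proof.* Follow the Helffer–Sjöstrand proof of the functional calculus [8, Ch. 8]. The term of order $h^l$ in the parametrix of $P-z$ contains at most $l$ derivatives in $x$ and at most $2l+1$ factors $(\mathbf p-z)^{-1}$. Since the first derivatives of $V$ are bounded, for $l\ge1$ it is $O(h(h/s)^{l-1}|\operatorname{Im}z|^{-2l-1})$. This gives (a) and the remainder in (b).

Over the support of $\phi$, the only pole of this term is at $z=p$. It therefore contributes a sum of expressions $d(x,\xi)\phi^{(j)}(p)$. As $\partial_\xi p\ne0$, integration by parts in $\xi$ gives (3.1). ∎

An $(a,b)$-box is a set $\{|x-x_0|\le Ca,\ |\xi-\xi_0|\le Cb\}$ in a chart.

**Lemma 3.2.** *Let $P$ be of class $s$, with $a\le b\le h^\varepsilon$ and $b\min(a,s)\ge ch^{1-\varepsilon}$. Let $z(t)$ be an orbit of $p$ with $|p|\le c_0$, and let $\varphi\in S(a,b)$ be supported in an $(a,b)$-box centred at $z(0)$. For $|t|\le Ch^\varepsilon a/b$, the range of $U(t)\chi(P)\operatorname{Op}\varphi$ is microlocalized, modulo $O(h^\infty)$, in the box of twice the size centred at $z(t)$.*

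*Proof.* Take $\chi_1\in C_c^\infty(-c_0,c_0)$ equal to $1$ on $\operatorname{supp}\chi$. Let $\tilde p$ be $p$, cut off in $\xi$ away from $\{|p|\le\frac32c_0\}$. We have $\mathbf p\chi_1(\mathbf p)=\tilde p\chi_1(\mathbf p)$. So by Lemma 3.1(a), every $v(t)=U(t)\chi(P)\operatorname{Op}(\varphi)v_0$ solves

$$
ih\partial_tv=(\operatorname{Op}\tilde p+hL)v,
$$

with $\operatorname{Op}\tilde p$ selfadjoint and $L\in\operatorname{Op}S(s,1)$ modulo $O(h^\infty)$. This reduces both cases to a scalar principal symbol.

Let $\varphi_t$ be a cutoff at scale $(a,b)$, equal to $1$ near the original box and supported in the doubled one, translated along $z(t)$. Put $B_t=\operatorname{Op}\varphi_t$. The leading symbol of $\dot B_t+\frac ih[\operatorname{Op}\tilde p,B_t]$ is

$$
\bigl(H_p(z)-H_p(z(t))\bigr)\cdot\nabla\varphi_t .
$$

It lies in $(b/a)S(\min(a,s),b)$, since $V$ is bounded in $C^2$. The terms of order $j\ge2$ have sizes $h^{j-1}a^{-j}$ and $h^{j-1}s^{2-j}b^{-j}$, so they lie in the same class. All are supported where $\varphi_t$ is not locally constant.

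Let $B_t'$ come from a smaller cutoff of the same kind, on a neighbourhood of whose support $\varphi_t=1$. For $\|v_0\|=1$, Duhamel's formula gives

$$
\|(1-B_t)v(t)\|\le C|t|\frac ba\sup_{|t'|\le|t|}\|(1-B'_{t'})v(t')\|+O(h^\infty).
$$

The factor is $O(h^\varepsilon)$. Iterate with any fixed number of nested cutoffs. ∎

**Corollary 3.3.** *Let $P$ be of class $s$, let $b\le h^\varepsilon$ with $b\min(b,s)\ge h^{1-\varepsilon}$, and let $\varphi\in S(b,b)$. Then*

$$
\operatorname{Tr}\bigl(U(t)\chi(P)\operatorname{Op}\varphi\bigr)=O(h^\infty)\qquad\text{for } h^{1-\varepsilon}/b\le|t|\le h^\varepsilon .
$$

*Proof.* Put $a=\min(c|t|,b)$, with $c$ a small constant. Split $\varphi$ into polynomially many symbols supported in $(a,b)$-boxes. Boxes that miss $\{|p|\le c_0\}$ contribute $O(h^\infty)$. Any other box moves in time $t$ by at least $c'|t|$ in $x$, with $c'$ independent of $c$. Its doubled image is therefore separated from it, and Lemma 3.2 applies. ∎

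Taking $b=h^\varepsilon$ gives, for our operator $P$,

$$
\operatorname{Tr}\chi(P)U(t)=O(h^\infty)\qquad(t_0\le|t|\le h^\varepsilon). \tag{3.2}
$$

Fix even Schwartz functions $\theta$ and $\vartheta$ with the following properties. The function $\theta\ge0$ has integral $1$, $\theta(0)>0$, and $\operatorname{supp}\hat\theta\subset[-1,1]$. The transform $\hat\vartheta$ is real, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. Write $\theta_\eta(E)=\eta^{-1}\theta(E/\eta)$, and similarly $\vartheta_\eta$.

Fourier inversion, with (3.2) for $|t|\ge t_0$ and the trivial bound for $|t|\le t_0$, gives

$$
\operatorname{Tr}\chi(P)\theta(\ell(P-E)/h)\le Ct_0\ell^{-1}h^{-n}.
$$

Hence

$$
\text{every interval of length }h/\ell\text{ near }0\text{ contains }\prec h^{1-n}\text{ eigenvalues of }P. \tag{3.3}
$$

The next lemma identifies the local terms.

**Lemma 3.4.** *Put $\phi_h=\theta_{h^\nu}*\vartheta_{h^{2\varepsilon}}$. On $\mathcal E$,*

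$$
\operatorname{Tr}\bigl(V^{s_1}\phi_h(P)\bigr)=\partial_\mu\sum_{l<\nu}a_l\,\mu^{(n-l)/m}h^{l-n}+O(h^{\nu-n}).
$$

*Proof.* The function $\phi_h$ is negligible outside any fixed neighbourhood of $0$, so (3.1) applies, with remainder $O(h^{2\varepsilon N-C})$. By (2.4), $\gamma_l$ and its derivatives in $E$ are $O(1+s_1^{k-l})$. The moments of $\phi_h$ are those of $\theta_{h^\nu}$, so $\int\phi_h\gamma_l\,dE$ may be replaced by $\gamma_l(x,0)$.

The terms with $l\ge\nu$ contribute $O(h^{-n}(h^\nu+s_1^k))=O(h^{\nu-n})$. In the others we may restore the true $V$ and $Y$ at the same cost. It remains to prove

$$
\int_MV\gamma_l(x,0)\,dv_0=\partial_\mu\bigl(a_l\mu^{(n-l)/m}\bigr)\qquad(l<\nu).
$$

By continuity it is enough to do so for smooth $V$.

Keep $Q$ fixed. Let $N_W$ and $a_l(W)$ be the counting function and the coefficients of the problem $Q\varphi=\lambda^mW\varphi$. For a fixed test function $\phi$, first order perturbation theory and (2.3) give

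$$
\partial_\mu\int\phi(E)N_{\mu V+E}(1/h)\,dE=\operatorname{Tr}\bigl(V\phi(P)\bigr).
$$

Integrate in $\mu$, average over $1/h$ as in (2.1), and compare with (3.1). This yields

$$
\int\phi(E)\int_MV\gamma_l(x,E)\,dv_0\,dE=\partial_\mu\int\phi(E)\,a_l(\mu V+E)\,dE .
$$

Let $\phi$ tend to a point mass at $0$, and use $a_l(\mu V)=\mu^{(n-l)/m}a_l(V)$. ∎

## 4. Occupation times and a square function

Let $\omega\in\mathbb R^J$ be the vector of Gaussian variables at scale $r$. Say that a bounded function of $\omega$ has *spectrum in* $\Sigma\subset\mathbb R^J$ if its Fourier transform is supported in $(\sigma/h)\Sigma$. For operator-valued functions this is meant weakly. Spectra add under products.

For $\mathbf t\in\mathbb R^J$ and a set of indices $S$, write $\mathbf t(S)=\sum_{j\in S}t_j$. Put

$$
\Sigma(T)=\Bigl\{\mathbf t:\ t_j\ge0,\ \sum_jt_j\le T\Bigr\}.
$$

One may think of $t_j$ as the time spent in the $j$-th ball.

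**Lemma 4.1.** *For $t\ge0$, the operators $U(t)$ and $U_*(t)$ have spectrum in $\Sigma(Ct)$. They are contractions when $\operatorname{Im}\omega_j\ge0$ for all $j$.*

*Proof.* Both are entire in $\omega$. The $W_j$ form a partition of unity and $G$ is positive and bounded. So (2.6) and the energy inequality bound their norms by

$$
\exp\bigl(Ct(\sigma/h)\max_j(-\operatorname{Im}\omega_j)_+\bigr).
$$

The Paley–Wiener–Schwartz theorem [15, vol. I, Thm. 7.3.1] gives the support. ∎

In the next lemma, $\|\cdot\|_q$ is the norm in $L^q$ of the Gaussian measure.

**Lemma 4.2.** *Let $\tau$ range over a set of cardinality $O(h^{-C})$, and let $d_+,d_->0$. Let $S_\tau^\pm$ be sets of indices such that $(h/\sigma)|S_\tau^\pm|^{1/2}\le h^\varepsilon d_\pm$. Suppose each pair $(j,j')$ lies in $S_\tau^+\times S_\tau^-$ for at most $\kappa$ values of $\tau$. Let $f_\tau=O(h^{-C})$ have spectrum in*

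$$
\{\mathbf t\in\Sigma(T):\ \mathbf t(S_\tau^+)\ge d_+/2,\ \ \mathbf t(S_\tau^-)\ge d_-/2\}.
$$

*Then, for each positive integer $q$,*

$$
\Bigl\|\sum_\tau f_\tau\Bigr\|_{2q}\le4qT\Bigl(\frac{\kappa}{d_+d_-}\Bigr)^{1/2}\Bigl\|\Bigl(\sum_\tau|f_\tau|^2\Bigr)^{1/2}\Bigr\|_{2q}+O(h^\infty).
$$

*Proof.* Let $w$ be the square root of the Gaussian density. Obtain $\tilde w$ by restricting the Fourier transform of $w$ to $(\sigma/h)\mathcal C$, where

$$
\mathcal C=\{\mathbf t:\ |\mathbf t(S_\tau^\pm)|\le d_\pm/8\text{ for all }\tau\text{ and both signs}\}.
$$

Under the normalized density $|\hat w|^2$, the variable $\mathbf t(S)$ is a centred Gaussian with standard deviation $\frac12(h/\sigma)|S|^{1/2}$. Hence $\|w-\tilde w\|_{L^2(d\omega)}=O(h^\infty)$.

Expand $(\sum f_\tau)^q=\sum_\alpha f_\alpha$, where $\alpha=(\tau_1,\dots,\tau_q)$ and $f_\alpha=\prod f_{\tau_i}$. All frequencies are nonnegative, so $f_\alpha$ has spectrum in

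$$
\Sigma_\alpha=\{\mathbf t\in\Sigma(qT):\ \mathbf t(S_{\tau_i}^\pm)\ge d_\pm/2\text{ for all }i\}.
$$

Thus $\tilde wf_\alpha$ has spectrum in $\Sigma_\alpha+\mathcal C$.

We bound the overlap of these sets. Suppose a point lies in one of them, and write it as $\mathbf t+\mathbf c$ with $\mathbf t\in\Sigma(qT)$ and $\mathbf c\in\mathcal C$. If it also lies in $\Sigma_{\alpha'}+\mathcal C$, then $\mathbf t(S_\tau^\pm)\ge d_\pm/4$ for every entry $\tau$ of $\alpha'$. The number of such $\tau$ is at most

$$
\frac{16}{d_+d_-}\sum_\tau\mathbf t(S_\tau^+)\,\mathbf t(S_\tau^-)\le\frac{16\kappa(qT)^2}{d_+d_-}=:\mathcal K .
$$

The overlap is therefore at most $\mathcal K^q$. By Plancherel's theorem and the Cauchy–Schwarz inequality,

$$
\int\Bigl|\sum f_\tau\Bigr|^{2q}|\tilde w|^2\,d\omega\le\mathcal K^q\int\Bigl(\sum|f_\tau|^2\Bigr)^q|\tilde w|^2\,d\omega .
$$

Replace $\tilde w$ by $w$ on both sides, using the polynomial bound on the $f_\tau$. ∎

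## 5. Long times

Condition on all the variables at scales other than $r$, with values compatible with $\mathcal E$. Let

$$
\mathcal O=\{\max_j|\omega_j|\le h^{-\varepsilon}\}.
$$

Its complement has probability $O(h^\infty)$. Since $h^{-\varepsilon}r^{k-2}\le1$, the operators $P$ and $P_*$ are uniformly of classes $s_1$ and $s_*$ on $2\mathcal O$.

**Proposition 5.1.** *Let $h^\varepsilon/2\le T\le2T_1$. Let $\psi$ be supported in $[T/2,2T]$, with $|\psi^{(j)}|\le C_jT^{-1-j}$, and put $X=\int\psi(t)U(t)\,dt$. Then for every $q$,*

$$
\|1_{\mathcal O}\operatorname{Tr}X\|_{2q}\prec h^{\nu-n}.
$$

*Proof.* We proceed in five steps.

**Step 1. Inserting a short passage.** Choose $\rho_1\in C_c^\infty(3,4)$ with integral $1$, whose moments of orders $1,\dots,N$ vanish, where $N>\nu/\varepsilon$. Put $\rho(t)=\ell^{-1}\rho_1(t/\ell)$ and

$$
A=\int\rho(t)U(t)\,dt,\qquad A_*=\int\rho(t)U_*(t)\,dt,\qquad F=A^2-A_*^2 .
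$$

By (2.5) and Duhamel's formula,

$$
\|F\|\le CT_1^{-1/2}\qquad\text{whenever all }\operatorname{Im}\omega_j\ge0. \tag{5.1}
$$

The operator $X$ is a function of $P$ that decays rapidly at the scale $h/T$, and $1-A^2$ is a function of $P$ bounded by $C(\ell|E|/h)^N$. As $\ell/T\le2h^\varepsilon$, on $\mathcal O$ we get $\|X(1-A^2)\|_{\rm tr}=O(h^{\nu-n})$. Also $\|X\|_{\rm tr}\prec h^{1-n}$, by (3.3). Inserting $A^2=A_*^2+F$ twice gives

$$
\operatorname{Tr}X=\operatorname{Tr}(XA_*^2)+\operatorname{Tr}(XA_*^2F)+\operatorname{Tr}(XF^2)+O(h^{\nu-n}).
$$

The third term is $\prec h^{1-n}/T_1=h^{\nu-n}$. It remains to estimate $\operatorname{Tr}(\tilde XA_*^2)$, where $\tilde X=(1+F)X$.

**Step 2. Cells.** Put $p_0=|\xi|^m-\mu V^{2r}$, which does not depend on $\omega$. Choose a maximal $r$-separated set $\{z_\tau\}$ in $\{p_0=0\}$. It has $O(r^{1-2n})$ points. Choose $\varphi_\tau\in S(r,r)$, supported within $Cr$ of $z_\tau$, whose sum is $1$ within distance $r$ of that surface. Put

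$$
B_\tau=\operatorname{Op}\varphi_\tau,\qquad K_\tau=A_*B_\tau A_* .
$$

On $2\mathcal O$ we have

$$
\|V^{s_*}-V^{2r}\|_{C^1}\le Ch^{-\varepsilon}r^{k-1}\ll r. \tag{5.2}
$$

So the symbol of $P_*$ has an inverse of size $O(1/r)$ on the support of $1-\sum\varphi_\tau$. For every $j$, an elliptic parametrix in $S(s_*,r)$ writes $(1-\sum B_\tau)\chi(P_*)$ as $R_jP_*^j\chi(P_*)+O(h^\infty)$, with $\|R_j\|\le C_jr^{-j}$. Since $\|P_*^jA_*\|\le C_j(h/\ell)^j$, it follows that

$$
A_*^2=\sum_\tau K_\tau+O(h^\infty)
$$

in trace norm. Here and below, a factor $\chi(P_*)$ may be inserted next to $A_*$ at a cost $O(h^\infty)$.

Let $\tilde B_\tau$ be a slightly larger cutoff, so that $B_\tau=\tilde B_\tau B_\tau\tilde B_\tau+O(h^\infty)$. Then

$$
\|A_*\tilde B_\tau\|_{\rm HS}^2\le\frac C\ell\int_{-\ell}^{\ell}\bigl|\operatorname{Tr}\bigl(U_*(t)\chi(P_*)\tilde B_\tau\tilde B_\tau^*\bigr)\bigr|\,dt+O(h^\infty).
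$$

The trace is always $O(r^{2n}h^{-n})$. It is $O(h^\infty)$ for $|t|\ge s_*$, by Corollary 3.3 with $b=r$. The same holds for $\tilde B_\tau A_*$. Therefore, on $2\mathcal O$,

$$
\|K_\tau\|_{\rm tr}\prec r^{2n-1}h^{1-n}. \tag{5.3}
$$

For all real $\omega$ we have at least $\|K_\tau\|_{\rm tr}=O(h^{-n})$.

**Step 3. The two ends of a tube.** Let $x_\tau(t)$ be the base curve of the orbit of $p_0$ through $z_\tau$. Let $S_\tau^\pm$ consist of the $j$ for which $\operatorname{supp}W_j$ meets the $C_1r$-neighbourhood of $x_\tau(\pm[2\ell,4\ell])$, where $C_1$ is a large constant. Put $W^\pm=\sum_{j\in S_\tau^\pm}W_j$. This function equals $1$ on that neighbourhood.

Since $|S_\tau^\pm|\le C/r$ and $\beta(k+\frac12)<1$,

$$
(h/\sigma)|S_\tau^\pm|^{1/2}\le h^{4\varepsilon}. \tag{5.4}
$$

The curves $x_\tau$ are reparametrized geodesics of $(V^{2r})^{2/m}g_0$, a metric bounded in $C^2$. Take two such arcs, of length comparable to $\ell$, whose endpoints are $O(r)$ apart. Parametrized affinely on $[0,1]$ in a chart, their difference $y$ satisfies $|y''|\le C(\ell|y'|+\ell^2|y|)$. Hence $|y|+|y'|=O(r)$, and their directions differ by $O(r/\ell)$. Thus all the $z_\tau$ with $(j,j')\in S_\tau^+\times S_\tau^-$ lie within $O(r/\ell)$ of a single orbit segment. Their number is

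$$
\kappa\prec1/r. \tag{5.5}
$$

By (5.2), the orbit of the symbol of $P_*$ through $z_\tau$ stays within $r$ of the orbit of $p_0$ for $|t|\le4\ell$. Lemma 3.2 with $a=b=r$ gives, on $2\mathcal O$ and for $2\ell\le t\le4\ell$,

$$
(1-W^+)U_*(t)\chi(P_*)B_\tau=O(h^\infty),\qquad B_\tau\chi(P_*)U_*(t)(1-W^-)=O(h^\infty). \tag{5.6}
$$

In particular $K_\tau=W^+K_\tau W^-+O(h^\infty)$ in trace norm.

Put $e^\pm=(h/\sigma)1_{S_\tau^\pm}\in\mathbb R^J$. Translating $\omega$ by $\zeta e^\pm$ subtracts $\zeta hW^\pm G$ from $P$ and $P_*$. For $d>0$ define

$$
\Pi_d^\pm f(\omega)=\int\vartheta_{1/d}(\zeta)\,f(\omega+\zeta e^\pm)\,d\zeta .
$$

This operator multiplies the Fourier transform by $\hat\vartheta(\mathbf t(S_\tau^\pm)/d)$.

Let $d_0=\ell/16$. We claim that $\Pi^\pm_{d_0}K_\tau=O(h^\infty)$ in trace norm on $\frac32\mathcal O$. Only $|\zeta|\le h^{-\varepsilon}/\ell$ matters, and these translations stay in $2\mathcal O$. Write $U_\zeta$ for $U_*$ at $\omega+\zeta e^+$, and $\tilde U_\zeta$ for the propagator of $P_*(\omega)-\zeta hG$. By (5.6), the wave lies where $W^+=1$ during the last interval of length $\ell$. So Duhamel's formula gives

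$$
\int\rho(t)U_\zeta(t)\,dt\;B_\tau=\tilde U_\zeta(\ell)\int\rho(t)U_\zeta(t-\ell)\,dt\;B_\tau+O(h^\infty).
$$

Because $G\ge1/4$, the argument of Lemma 4.1 shows that $\tilde U_\zeta(\ell)$ has only frequencies $\ge\ell/4$ in $\zeta$. The other factors of $K_\tau$ have nonnegative frequencies. The multiplier of $\Pi^+_{d_0}$ vanishes above $\ell/8$, which proves the claim for the plus sign. The minus sign follows in the same way from the right-hand factor $A_*$.

Consequently

$$
K_\tau^\sharp=(1-\Pi_{d_0}^+)(1-\Pi_{d_0}^-)K_\tau
$$

equals $K_\tau+O(h^\infty)$ on $\mathcal O$. Its spectrum lies in $\Sigma(C\ell)$ and satisfies $\mathbf t(S_\tau^\pm)\ge d_0$.

**Step 4. Repeated visits.** A long path may return to the ends of the tube many times, so we sort $\tilde X$ by the time spent there. Put $\Delta^\pm_{d_0}=\Pi^\pm_{d_0}$, and $\Delta_d^\pm=\Pi_d^\pm-\Pi_{d/2}^\pm$ for $d=2d_0,4d_0,\dots$. Since $\tilde X$ has spectrum in $\Sigma(CT)$, it is the sum of $O(\log^2(1/h))$ operators $\Delta^+_{d_+}\Delta^-_{d_-}\tilde X$. We claim that, for all real $\omega$,

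$$
\bigl\|W^-(\Delta^+_{d_+}\Delta^-_{d_-}\tilde X)W^+\bigr\|\prec\frac{\sqrt{d_+d_-}}T. \tag{5.7}
$$

The function $\vartheta$ is entire, and is rapidly decreasing on horizontal lines. We may therefore move the two integrations to $\operatorname{Im}\zeta_\pm=1/d_\pm$, where the kernels still have bounded $L^1$ norms. It suffices to bound $W^-\tilde XW^+$ at those complex parameters.

Write $\psi(t)e^{t/T}=\int c(v)e^{ivt}dv$, where $\|c\|_{L^1}\le C/T$. At the complex parameters,

$$
X=\int c(v)\,(iH_v+\Gamma)^{-1}dv,\qquad \Gamma=\frac1T+\Bigl(\frac{W^+}{d_+}+\frac{W^-}{d_-}\Bigr)G,
$$

with $H_v$ selfadjoint. Taking real parts of the quadratic form gives

$$
\|\Gamma^{1/2}(iH_v+\Gamma)^{-1}\Gamma^{1/2}\|\le1 .
$$

Hence

$$
\|W^-XW^+\|\le C\frac{\sqrt{d_+d_-}}T,\qquad \|XW^+\|\le C\frac{\sqrt{Td_+}}T .
$$

The second bound and (5.1) give $\|FXW^+\|\le C\sqrt{d_+}/T$. Since $d_-\ge d_0$, this proves (5.7).

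**Step 5. Summation.** For fixed $d_\pm$, put

$$
f_\tau=\operatorname{Tr}\bigl(W^-(\Delta^+_{d_+}\Delta^-_{d_-}\tilde X)W^+K_\tau^\sharp\bigr).
$$

By Steps 2 and 3, the sum of these functions over $\tau$ and $d_\pm$ equals $\operatorname{Tr}(\tilde XA_*^2)+O(h^\infty)$ on $\mathcal O$.

Each $f_\tau$ is polynomially bounded everywhere. Its spectrum lies in $\Sigma(CT)$ and satisfies $\mathbf t(S_\tau^\pm)\ge d_\pm/2$. This lower bound comes from $K_\tau^\sharp$ when $d_\pm=d_0$, and from $\Delta^\pm_{d_\pm}$ otherwise. On $\mathcal O$, (5.3) and (5.7) give

$$
f_\tau\prec\frac{\sqrt{d_+d_-}}T\,r^{2n-1}h^{1-n}.
$$

By (5.4), Lemma 4.2 applies. With (5.5) it yields

$$
\Bigl\|\sum_\tau f_\tau\Bigr\|_{2q}\prec\frac{T}{\sqrt{r\,d_+d_-}}\cdot r^{(1-2n)/2}\cdot\frac{\sqrt{d_+d_-}}T\,r^{2n-1}h^{1-n}=r^{n-1}h^{1-n}.
$$

Both the total time $T$ and the occupation times $d_\pm$ have cancelled. By (2.2), $r^{n-1}h^{1-n}\le Ch^{\nu-n}$. Summing over $d_\pm$ completes the proof. ∎

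## 6. The counting function

*Proof of Theorem 2.1.* Let $E_i(\mu)$ now be the eigenvalues of $P$. Put

$$
H(E)=\int_E^\infty\theta_{h^\nu},\qquad \math�{}
$$

and define the smoothed count $\mathcal N(\mu)=\sum_{i\ge1}H(E_i(\mu))$.

The function $H$ is monotone, and differs negligibly from the step function when $|E|\ge h^{\nu-\varepsilon/2}$. By (2.3), (2.5) and $\partial_\mu E_i\le-c$, for $\lambda^m=\mu h^{-m}$ we have

$$
\mathcal N(\mu-h^{\nu-\varepsilon})-C\le N(\lambda)\le\mathcal N(\mu+h^{\nu-\varepsilon})+C. \tag{6.1}
$$

Since $\mathcal N$ is monotone, it suffices to study it on a grid of values of $\mu$ with spacing $h^\nu$.

Split $H=H*\vartheta_{h^{2\varepsilon}}+f$. The first summand contributes to $\mathcal N$ a function whose derivative in $\mu$ is $\operatorname{Tr}(V^{s_1}\phi_h(P))+O(h^\infty)$. This is evaluated by Lemma 3.4.

The second summand contributes $\operatorname{Tr}f(P)+O(h^\infty)$. For a numerical constant $c$,

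$$
f(E)=c\,\operatorname{Im}\int_0^\infty\hat\theta(t/T_1)\bigl(1-\hat\vartheta(t/t_0)\bigr)e^{-itE/h}\,\frac{dt}t .
$$

The integrand is supported in $t_0\le t\le T_1$. Cut it into $O(\log(1/h))$ dyadic pieces.

- The pieces supported in $t\le h^\varepsilon$ are functions of $E$ concentrated in $|E|\le h^\varepsilon$. We may insert $\chi(P)$, and their traces are $O(h^\infty)$ by (3.2).
- Proposition 5.1 applies to all the other pieces. The exponent in its estimate does not depend on $q$. By Chebyshev's inequality, their traces are $\prec h^{\nu-n}$ outside a subset of $\mathcal E$ of probability $O(h^\infty)$.

For each $h$ there are only polynomially many grid points and pieces. By the Borel–Cantelli lemma, almost surely on $\mathcal E$ all these bounds hold for all small dyadic $h$. Integrating Lemma 3.4 in $\mu$ and using (6.1), we obtain

$$
N(\lambda)-N(\Lambda)=\sum_{l<\nu}a_l\bigl(\lambda^{n-l}-\Lambda^{n-l}\bigr)+O(\Lambda^{n-\nu+C\varepsilon})
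$$

for $\Lambda=1/h\le\lambda\le2\Lambda$.

Since $\nu<n$, the errors can be summed over dyadic $\Lambda$. Running the argument with a slightly larger $\nu$ and a small $\varepsilon$ removes the loss $C\varepsilon$. Finally, take the union over $\Omega\in\mathbb N$. ∎

*Proof of Corollary 2.2.* Choose $\nu\in(2,3)$ as allowed by Theorem 2.1. An operator $\nabla^*\nabla+\mathsf E$ in dimension four has [11]

$$
a_0=\frac{\operatorname{rk}\,\operatorname{vol}_gM}{32\pi^2},\qquad a_2=\frac1{16\pi^2}\int_M\operatorname{tr}\bigl(R_g/6-\mathsf E\bigr)\,dv_g .
$$

For $\Delta_g$ we have $\mathsf E=0$. For $D^2$, the Lichnerowicz formula gives $\mathsf E=R_g/4+\Phi^2$ plus traceless terms. ∎

This settles which terms of the four-dimensional development can survive a sharp cutoff. The cosmological, Einstein–Hilbert and Higgs mass terms do so for almost every geometry in the class considered here. The term of order $\Lambda^0$, which carries the Yang–Mills and Weyl actions, never does: an unbounded integer-valued function cannot differ from a polynomial by $o(1)$. That term still requires the Cesàro interpretation of [10]. Whether the Einstein–Hilbert term survives for typical smooth metrics on an arbitrary four-manifold remains open. Our argument needs $r^3\ll h\ll r^{k+1/2}$, and so stops at $k=5/2$.
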